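\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intro:main}{Theorem~\ref{thm:main}}
\newtheorem*{intro:rings}{Corollary~\ref{cor:rings}}
\newtheorem*{intro:TV}{Theorem~\ref{thm:TV}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[The BNSR-invariants of arithmetic Lodha--Moore groups]{The BNSR-invariants of arithmetic Lodha--Moore groups, and their circle and Cantor set versions}
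\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lodha--Moore groups consist of piecewise projective homeomorphisms of the line with coefficients in $\Z[1/2]$. We replace $\Z[1/2]$ by any ring of $S$-integers in a real number field, prove that the resulting groups are of type $\F_\infty$, and compute all their Bieri--Neumann--Strebel--Renz invariants. The complement of $\Sigma^n$ is the $(n-1)$-skeleton of an explicit simplex. For the Lodha--Moore groups this simplex is an edge, which recovers a theorem of Lodha and Zaremsky, but in general its dimension is arbitrarily large. We also determine exactly which subrings of $\R$ give groups of type $\F_\infty$. As an application, we show that in the circle and Cantor set versions of our groups, every subgroup containing the commutator subgroup is of type $\F_\infty$. This completes the proof of a conjecture of Lodha and Zaremsky.
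\end{abstract}

\maketitle

\section*{Introduction}

Building on work of Monod \cite{Mon}, Lodha and Moore \cite{LM} found finitely presented non-amenable groups of piecewise projective homeomorphisms of the line. There are four of them, denoted $G$, $G_y$, ${}_yG$ and ${}_yG_y$. They are of type $\F_\infty$ by work of Lodha \cite{Lod}, that is, they have classifying spaces with finitely many cells in each dimension. Zaremsky \cite{Zar} computed their Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^1$ and $\Sigma^2$, and Lodha and Zaremsky \cite{LZ} proved that $\Sigma^n=\Sigma^2$ for all $n\ge2$.

These groups belong to an arithmetic family. Let $K\subset\R$ be a number field, $S$ a finite set of primes of $K$, and $A=\OO_{K,S}$ the ring of $S$-integers. We assume $A\neq\Z$, the ring $\Z$ being the case of Thompson's groups. Let $\Gamma$ be a finite index subgroup of $\PGL_2^+(A)$, the group of M\"obius transformations given by matrices in $\GL_2(A)$ with positive determinant. Consider the increasing homeomorphisms of $\R$ that are piecewise in $\Gamma$, with finitely many breakpoints, all in $K$. At each of the ends $\pm\infty$ we either allow all germs (a \emph{full} end), or only those in a chosen infinite cyclic group of translations in $\Gamma$ (a \emph{cyclic} end). We call the resulting group $H$ an \emph{arithmetic Lodha--Moore group}. The four original groups arise from $\Gamma=\PGL_2^+(\Z[1/2])$.

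The germs give $H$ linearly independent \emph{end characters} $\chi_1,\dots,\chi_r$. A full end contributes the $\p$-adic valuation of the slope for each $\p\in S$, and a cyclic end contributes the translation length, suitably signed. Our main result is:

\begin{intro:main}
Every arithmetic Lodha--Moore group $H$ is of type $\F_\infty$. For $n\ge 1$, a non-zero character $\chi$ of $H$ satisfies $[\chi]\notin\Sigma^n(H)$ if and only if it is a linear combination, with positive coefficients, of at most $n$ end characters.
\end{intro:main}

For the original groups $r=2$, and we recover the theorem of \cite{LZ} by a different proof. In general
\[
\Sigma^1(H)\supsetneq\Sigma^2(H)\supsetneq\dots\supsetneq\Sigma^r(H)=\Sigma^\infty(H),
\]
and $r=2|S|$ when both ends are full. So the equality $\Sigma^2=\Sigma^\infty$, known also for Thompson's group $F$ \cite{BGK} and Stein's group $F_{2,3}$ \cite{SZ}, fails as soon as $r\ge3$. For example, $\PSL_2(\Z[1/6])$ gives a group with a normal subgroup of type $\F_3$ but not $\F_4$.

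The closest earlier work on the $\F_\infty$ statement is due to Farley \cite{Far26}. He considered the groups built from $\PSL_2(\Z)$ and $t\mapsto mt$, proved that they are of type $\F_\infty$ for $m=2,3$, and found that his method breaks down for $m\ge4$. Since $\langle\PSL_2(\Z),t\mapsto mt\rangle$ contains $\PSL_2(\Z[1/m])$, our results cover every $m\ge2$. Further examples obtained by Moawad with Farley's method are mentioned in \cite{Far23}, and Kodama \cite{Kod} has a different, $n$-ary, generalization of $G$.

Every finitely generated group of piecewise projective homeomorphisms of $\R$ with algebraic coefficients lies in one of our groups: choose $K$ and $S$ to accommodate the coefficients and breakpoints of the generators. The restriction to algebraic numbers cannot be removed.

\begin{intro:rings}
Let $B$ be any subring of $\R$. The group of piecewise $\PSL_2(B)$ homeomorphisms of $\R$ with breakpoints in the fraction field of $B$ is of type $\F_\infty$ if and only if $B$ is a finitely generated ring of algebraic numbers.
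\end{intro:rings}

As with Thompson's groups, there are versions $T(\Gamma)$ and $V(\Gamma)$ acting on the circle and on the Cantor set.

\begin{intro:TV}
The groups $T(\Gamma)$ and $V(\Gamma)$ are of type $\F_\infty$, and so is every subgroup of either one that contains its commutator subgroup.
\end{intro:TV}

For $\Gamma=\PGL_2^+(\Z[1/2])$, the statement about $T(\Gamma)$ is the second main result of \cite{LZ}. That paper ends with the conjecture that the corresponding group $V(\Gamma)$ and its commutator subgroup are of type $\F_\infty$. Farley \cite{Far26} proved the first half, and Theorem~\ref{thm:TV} gives both halves.

The proof avoids normal forms and rewriting. Instead it uses the action of $\Gamma$ on the product $Y$ of the symmetric spaces and trees at the remaining places of $K$. Each point of $Y$ assigns a length to each pair of points of $K\cup\{\infty\}$, a version of Penner's $\lambda$-length \cite{Pen}. The Ptolemy identity lets us contract spheres in complexes of subdivisions of bounded length. Letting the point of $Y$ vary from piece to piece, we map each skeleton of a free contractible complex into a cocompact one. Our cube complexes are in the tradition of Stein \cite{Ste} and Farley \cite{Far03}. For the BNSR-invariants we use actions on infinite simplices, as in \cite[Section~6]{LZ}, and on products of trees, as in \cite{Bux}.

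Section~\ref{sec:groups} introduces the groups. Section~\ref{sec:paths} studies lengths and path complexes, and Section~\ref{sec:complex} assembles these into a complex with a group action. Section~\ref{sec:tools} collects tools from BNSR theory and Morse theory. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:TV} treats $T(\Gamma)$ and $V(\Gamma)$.

\section{The groups}\label{sec:groups}

Groups act on the left. Put $\PP=\R\cup\{\infty\}$ and $Z=K\cup\{\infty\}$. The group $A^\times$ is finitely generated, and it is infinite since $K$ is real and $A\ne\Z$. We use two standard facts: $\Gamma$ has finitely many orbits on $Z$, and it is commensurable with its conjugates under $\PGL_2(K)$. Thus, in a coordinate defined over $K$, the stabilizer of $\infty$ consists of maps $t\mapsto\mu t+\beta$, and its translations form a group commensurable with $A$, hence dense in $\R$. The stabilizer of the ordered pair $(0,\infty)$ consists of the maps $t\mapsto\mu t$ with $\mu$ in a finite index subgroup of $A^\times$.

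\subsection{Intervals}

Let $\widetilde\PP\cong\R$ be the universal cover of $\PP$, let $\widetilde Z$ be the preimage of $Z$, and let $\widetilde\Gamma$ be the group of all lifts of elements of $\Gamma$. An \emph{interval} is a set $[a,b]\subset\widetilde\PP$ with $a<b$ in $\widetilde Z$. An \emph{arc} is a positively oriented arc $[u,w]\subset\PP$ with $u\ne w$ in $Z$. We regard arcs as intervals by lifting them. Subdivisions are always finite, with points in $Z$ or $\widetilde Z$, and their closed pieces are called \emph{blocks}.

An increasing homeomorphism between intervals is \emph{admissible} if it agrees with an element of $\widetilde\Gamma$ on each block of some subdivision. Two intervals have the same \emph{type} if there is an admissible homeomorphism between them. Let $F(I)$ be the group of admissible self-homeomorphisms of $I$, and $F_c(I)$ the subgroup of those that are trivial near the endpoints.

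Let $N\trianglelefteq\widetilde\Gamma$ be generated by the stabilizers of the points of $\widetilde Z$. Every $N$-orbit in $\widetilde\PP$ is dense, by the density of translations.

\begin{lemma}\label{lem:N}
The subgroup $N$ has finite index in $\widetilde\Gamma$.
\end{lemma}

\begin{proof}
The image $\overline N\le\Gamma$ contains the upper and lower elementary matrices with entries in some non-zero ideal of $A$. As $A^\times$ is infinite, these generate a finite index subgroup of $\SL_2(A)$ by Vaserstein's theorem \cite{Vas,Lie}. So it suffices to show that $N$ contains a non-trivial deck transformation. If it did not, $\overline N\cong N$ would act faithfully on the line, preserving orientation. But Lifschitz and Morris \cite[Theorem~1.4 and Section~2]{LiM} proved that finite index subgroups of $\SL_2(\OO_K)$, for real $K\neq\Q$, and of $\SL_2(\Z[1/m])$, for $m>1$, have no non-trivial action of this kind.
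\end{proof}

The next lemma is analogous to the classification of intervals in \cite{BS}.

\begin{lemma}\label{lem:types}
If $a'\in Na$ and $b'\in Nb$, then the intervals $[a,b]$ and $[a',b']$ have the same type.
\end{lemma}

\begin{proof}
We may assume $a'=a$. An element of $\widetilde\Gamma$ fixing $c\in\widetilde Z$ can be \emph{truncated}, that is, replaced by the identity on one side of $c$. It also fixes all deck translates of $c$. Write $b'=g_1\cdots g_kb$, where each $g_i$ fixes a point of $\widetilde Z$, and truncate each $g_i$ far to the left. The product is a piecewise $\widetilde\Gamma$ homeomorphism $f$ of $\widetilde\PP$ with $f(b)=b'$ that is trivial on some ray $(-\infty,c]$.

Choose $m\in\widetilde Z$ with $a<m<\min(b,b')$. Every point $x<m$ is moved by a truncated parabolic supported in $(-\infty,m]$. Hence the orbit of $a$ under the group generated by these has no infimum, and this group contains an $f'$ with $f'(a)<c$. Then $f'^{-1}ff'$ maps $[a,b]$ admissibly onto $[a,b']$.
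\end{proof}

\begin{corollary}\label{cor:types}
Let $I$ be an interval.
\begin{enumerate}
\item There are finitely many types, and each is represented by an arc inside $I$.
\item The group $F_c(I)$ has finitely many orbits on $k$-element sets of interior points of $I$ in $\widetilde Z$. Each of its elements can be conjugated, within $F_c(I)$, to have support in any given subinterval.
\item Every element of $\widetilde\Gamma$ fixing an endpoint of $I$ is the germ of an element of $F(I)$ supported in an arbitrarily small neighborhood of that endpoint.
\end{enumerate}
\end{corollary}

\begin{proof}
There are finitely many $N$-orbits in $\widetilde Z$, all dense, so (1) follows from Lemma~\ref{lem:types}. Applying that lemma block by block, an increasing tuple of interior points can be moved by $F_c(I)$ to any other whose entries lie in the same $N$-orbits. This gives (2). For (3), let $\gamma$ fix the right endpoint $b$, and choose $c,c'<b$ near $b$ with $c<c'$ and $c<\gamma c'$. Use $\gamma$ on $[c',b]$, an admissible map $[c,c']\to[c,\gamma c']$, and the identity elsewhere. The left endpoint is symmetric.
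\end{proof}

\subsection{Characters}

Cutting $\PP$ at $\infty$ gives an interval $[-\infty,\infty]$. An element $h$ of $F([-\infty,\infty])$ has germs $t\mapsto\mu_\pm(h)t+\beta_\pm(h)$ at $\pm\infty$. The resulting homomorphism $\rho$ to $\Gamma_\infty\times\Gamma_\infty$ is onto by Corollary~\ref{cor:types}(3).

\begin{definition}
An \emph{arithmetic Lodha--Moore group} is a group $H=\rho^{-1}(D_-\times D_+)$, where each $D_\pm$ is either $\Gamma_\infty$ (the end is \emph{full}) or is generated by a translation $t\mapsto t+\ell_\pm$ in $\Gamma$ with $\ell_\pm>0$ (the end is \emph{cyclic}). The \emph{end characters} are $\ord_\p\circ\mu_\pm$ for $\p\in S$ at a full end $\pm\infty$, and $\mp\beta_\pm/\ell_\pm$ at a cyclic end $\pm\infty$.
\end{definition}

The end characters $\chi_1,\dots,\chi_r$ are linearly independent, since $\rho$ is onto and $(\ord_\p)_{\p\in S}$ maps $A^\times$ onto a finite index subgroup of $\Z^S$.

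Let $T(\Gamma)$ be the group of orientation-preserving homeomorphisms of $\PP$ that are piecewise in $\Gamma$ with breakpoints in $Z$. Let $V(\Gamma)$ be the group of bijections of $\PP$ that agree with an element of $\Gamma$ on each half-open block $[u,w)$ of some subdivision. It acts on the Cantor set obtained by doubling the points of $Z$.

\subsection{The original Lodha--Moore groups}

In the projective model \cite{LM}, Thompson's groups $F,T,V$ are the piecewise $\PSL_2(\Z)$ groups with rational breakpoints. Non-empty binary words $s$ label the Farey arcs, and $y_s$ is the copy on the arc $s$ of the map $y\colon t\mapsto2t$ of $[0,\infty]$. The group ${}_yG_y$ is generated by $F$ and the $y_s$. One obtains $G_y$, ${}_yG$ and $G$ by omitting the $y_s$ whose arc contains $-\infty$, $+\infty$, or either one.

\begin{lemma}\label{lem:LM}
Let $\Gamma=\PGL_2^+(\Z[1/2])$. The four Lodha--Moore groups are the groups $\rho^{-1}(D_-\times D_+)$ in which each $D_\pm$ is $\Gamma_\infty$ or the group of integer translations. Moreover $T(\Gamma)=\langle T,G\rangle$ and $V(\Gamma)=\langle V,G\rangle$.
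\end{lemma}

\begin{proof}
Call an admissible homeomorphism \emph{good} if it lies in ${}_yG_y$ once its domain and range are identified with $[-\infty,\infty]$ by piecewise $\PSL_2(\Z)$ maps. Good maps are closed under composition, inversion and concatenation. The recursion
\[
y(00\eta)=0y(\eta),\qquad y(01\eta)=10y^{-1}(\eta),\qquad y(1\eta)=11y(\eta)
\]
cuts $y$ into three good pieces, and under iteration every rational point becomes a cut point. So $t\mapsto2t$, which is $y_0^{-1}y_1$, is good on every arc. This map and $\PSL_2(\Z)$ generate $\Gamma$, so every admissible map is good, and ${}_yG_y=F([-\infty,\infty])$.

A compactly supported element is $F$-conjugate to one supported in $[0,1]$, and therefore lies in $G$. So each of the four groups is determined by its germs, which can be read off from the generators. Finally $T(\Gamma)=T\cdot{}_yG_y$ and $V(\Gamma)=V\cdot{}_yG_y$, and every $y_s$ is $T$-conjugate to $y_{10}\in G$.
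\end{proof}

The papers \cite{Zar,LZ} use right actions, which reverses the sign of every character in the description of $\Sigma^n$. Up to this sign, our end characters are their $\chi_0,\chi_1,\psi_0,-\psi_1$.

\section{Path complexes}\label{sec:paths}

\subsection{Lengths}

Let $v_0$ be the place given by $K\subset\R$, and let $\mathcal V$ consist of the other archimedean places and the primes in $S$. Normalize the absolute values so that the product formula holds. On $K_v^2$, let $\|\cdot\|_v$ be the euclidean norm, the square of the hermitian norm, or the maximum norm, according as $v$ is real, complex or finite.

For $v\in\mathcal V$ let $Y_v$ be the hyperbolic plane, hyperbolic space or Bruhat--Tits tree of $\GL_2(K_v)$, with its standard base point $o_v$. Put $\|\xi\|_{go_v}=|\det g|_v^{1/2}\|g^{-1}\xi\|_v$, and in a tree interpolate $\log\|\xi\|$ linearly along edges. Then $y_v\mapsto\log\|\xi\|_{y_v}$ is a fixed multiple of a Busemann function centered at $[\xi]$. For independent $\xi,\eta$, the ratio $\|\xi\|_{y_v}\|\eta\|_{y_v}/|\det(\xi,\eta)|_v$ is $\GL_2(K_v)$-invariant and at least $1$. It tends to infinity with the distance from $y_v$ to the geodesic joining $[\xi]$ and $[\eta]$.

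The product $Y=\prod_{v\in\mathcal V}Y_v$ is a proper CAT(0) space on which $\Gamma$ acts. For $y\in Y$ put $\|\xi\|_{y,v}=\|\xi\|_{y_v}$ if $v\in\mathcal V$, and $\|\xi\|_{y,v}=\|\xi\|_v$ for primes $v\notin S$. For $z=[\xi]\in Z$, with $\xi\in K^2$, define
\[
\nu_y(z)=\pm\,\xi\prod_{v\ne v_0}\|\xi\|_{y,v}\in\R^2 .
\]
By the product formula this does not depend on $\xi$. The \emph{length} of a pair of distinct points $z=[\xi]$ and $w=[\eta]$ is
\begin{equation}\label{eq:lambda}
\lambda_y(z,w)=|\det(\nu_y(z),\nu_y(w))|=\prod_{v\ne v_0}\frac{\|\xi\|_{y,v}\|\eta\|_{y,v}}{|\det(\xi,\eta)|_v}.
\end{equation}
Every factor is at least $1$, so $\lambda_y\ge1$. Also $\lambda_{\gamma y}(\gamma z,\gamma w)=\lambda_y(z,w)$ for $\gamma\in\Gamma$, and there is a constant $\kappa\ge1$ with $\lambda_{y'}\le\kappa^{d(y,y')}\lambda_y$.

\begin{lemma}\label{lem:ptolemy}
Fix $y\in Y$.
\begin{enumerate}
\item If $a,b,c,d\in Z$ are distinct and in cyclic order, then each of $\lambda_y(a,b)$, $\lambda_y(b,c)$, $\lambda_y(c,d)$ and $\lambda_y(d,a)$ is at most $\lambda_y(a,c)\lambda_y(b,d)$.
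\item Given $u\ne w$ and $R$, only finitely many $z$ satisfy $\lambda_y(z,u),\lambda_y(z,w)\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\lambda_y\ge1$ and the Ptolemy (or Pl\"ucker) identity
\[
\lambda_y(a,c)\lambda_y(b,d)=\lambda_y(a,b)\lambda_y(c,d)+\lambda_y(b,c)\lambda_y(d,a).
\]
In (2), the vectors $\nu_y(z)$ lie in a bounded parallelogram, and any two have determinant at least $1$ in absolute value. So they cannot accumulate.
\end{proof}

Call a finite set $\sigma\subset Z$ \emph{$R$-small} if, for some $y\in Y$, all pairs in $\sigma$ have $\lambda_y\le R$.

\begin{lemma}\label{lem:cocompact}
For each $R$, the group $\Gamma$ acts cocompactly on $\{(u,w,y)\mid u\ne w,\ \lambda_y(u,w)\le R\}$, where $Z$ is discrete. It has finitely many orbits of $R$-small sets. The stabilizer of an arc acts freely on the non-empty finite subsets of $Y$.
\end{lemma}

\begin{proof}
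We may fix $u=g\infty$, with $g\in\SL_2(K)$. Write $w=gt$. The product of the factors in \eqref{eq:lambda} over $\p\notin S$ is at least $c\prod_{\p\notin S}\max(1,|t|_\p)$, where $c>0$ depends only on $g$. So the denominator ideal of $t$ in $A$ has bounded norm, and $t\in\frac1mA$ for an integer $m$ depending only on $g$ and $R$. The translations in $g^{-1}\Gamma g$ have finitely many orbits on $\frac1mA$, so we may fix $w$ too.

The remaining factors in \eqref{eq:lambda} confine $y$ to a bounded neighborhood of the product of the geodesics from $u$ to $w$. The stabilizer of $(u,w)$ is a finite index subgroup of $A^\times$, and $\mu$ translates the geodesic in $Y_v$ by a fixed multiple of $\log|\mu|_v$. By the $S$-unit theorem, this action on the product of geodesics is cocompact. This proves the first claim, and the second follows using Lemma~\ref{lem:ptolemy}(2). If $\mu$ preserves a non-empty finite subset of $Y$, then $|\mu|_v=1$ for all $v\ne v_0$. As $\mu>0$, the product formula gives $\mu=1$.
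\end{proof}

\begin{lemma}\label{lem:dirichlet}
There is a constant $C$ such that, for every $y\in Y$, every arc has a subdivision in which the endpoints of each block satisfy $\lambda_y\le C$.
\end{lemma}

\begin{proof}
We first choose $C$ so that, for all $y$, every closed parallelogram $\Pi\subset\R^2$ of area $2C$ centered at $0$ contains some $\nu_y(z)$. Suppose $y$ lies in the orbit of the base point under $\prod_v\SL_2(K_v)$. Then the volumes of the balls $\{\|\xi\|_{y,v}\le1\}$ do not depend on $y$. For large $C$, Minkowski's theorem for the lattice $K^2$ in the adelic plane gives $0\ne\xi\in K^2$ lying in $\Pi$ and in all these balls. Hence $\nu_y([\xi])\in\Pi$. Every other $y$ is a bounded distance from this orbit, and such a move rescales the vectors $\nu_y(z)$ by bounded factors. So enlarging $C$ handles all $y$.

Rotate $\R^2$ so that the given arc becomes $[a,b]\subset\R$. For $z\ne\infty$ write $\nu_y(z)=\pm q_z(z,1)$ with $q_z>0$, so that $\lambda_y(z,w)=q_zq_w|z-w|$. Let $M$ be large. For $q_z\le M$, let $O_z$ be the closed interval with center $z$ and radius $C/(2Mq_z)$. For $x\in\R$, the parallelogram $\{(p,q):|q|\le M,\ |p-qx|\le C/2M\}$ has area $2C$. For large $M$ it does not contain $\nu_y(\infty)$, if that is defined. So the $O_z$ cover $\R$. If $O_z$ meets $O_w$, then
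\[
\lambda_y(z,w)\le C(q_z+q_w)/2M\le C.
\]

Take $M$ larger than $q_a$, $q_b$, $Cq_a$ and $Cq_b$. If $z<a$, then $a-z\ge1/(q_aq_z)$, so $O_z$ misses $[a,b]$, and likewise if $z>b$. The points with $q_z\le M$ are $M^{-2}$-separated, so $[a,b]$ is covered by finitely many $O_z$ with $z\in[a,b]$. Choose a minimal such cover, with centers $z_1<\dots<z_k$. No member contains another, so the left endpoints, centers and right endpoints occur in the same order. Hence consecutive members meet, $a\in O_{z_1}$ and $b\in O_{z_k}$. The points $a,z_1,\dots,z_k,b$ give the subdivision.
\end{proof}

\subsection{Contracting spheres}

Let $\mathcal U$ be the poset, under inclusion, of non-empty finite sets $U\subset Y$ such that the open balls of radius $1/2$ about the points of $U$ have a common point. Balls in $Y$ are convex, so $\mathcal U$ is contractible by the nerve theorem. Put $\lambda_U=\max_{y\in U}\lambda_y$ and $R_0=\kappa^2C$. The inequalities of Lemma~\ref{lem:ptolemy}(1) hold for $\lambda_U$. Call an arc \emph{$U$-short} if its endpoints satisfy $\lambda_U\le R_0$. By Lemma~\ref{lem:dirichlet}, every arc can be subdivided into $U$-short arcs.

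\begin{lemma}\label{lem:split}
There is $R_1\ge R_0$ such that, for all $U\in\mathcal U$, every $U$-short arc has a subdivision into at least two $U$-short arcs in which all pairs of subdivision points, including the endpoints, satisfy $\lambda_U\le R_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cocompact} there are finitely many triples $(u_i,w_i,y_i)$ such that, after applying an element of $\Gamma$, the arc is some $[u_i,w_i]$ and $U$ lies within distance $2$ of $y_i$. Cut $[u_i,w_i]$ at any interior point of $Z$, and subdivide both parts by Lemma~\ref{lem:dirichlet} for $y_i$. The blocks are $U$-short. Only finitely many subdivisions have been chosen, so a single $R_1$ works.
\end{proof}

\begin{definition}
Let $J$ be an arc, $U\in\mathcal U$ and $R\ge R_0$. The \emph{path complex} $P_{U,R}(J)$ consists of the finitely supported functions $x\colon J\cap Z\to[0,1]$ that equal $1$ at the endpoints and have the following property. If $u<w$ lie in the support of $x$, and $x$ does not take the value $1$ strictly between them, then $\lambda_U(u,w)\le R$.
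\end{definition}

This is a non-empty subcomplex of the infinite cube with coordinates indexed by $J\cap Z$. Its vertices are subdivisions of $J$.

\begin{proposition}\label{prop:paths}
For $R\ge R_1$, the inclusion $P_{U,R}(J)\to P_{U,R^2}(J)$ is nullhomotopic on every compact subset.
\end{proposition}

\begin{proof}
Choose a $U$-short arc $[q,p]$ disjoint from $J$. Then $\widehat J=[p,q]$ is a $U$-short arc with $J$ in its interior.

We claim that if $x\in P_{U,R}(J)$ and $x'\in P_{U,R}(\widehat J)$, then $\max(x,x'|_J)\in P_{U,R^2}(J)$. Let $u<w$ be in the support of this maximum, with no value $1$ strictly between them. If both lie in the support of $x$, or both in that of $x'$, then $\lambda_U(u,w)\le R$. Otherwise we can name the two functions $x_1,x_2$ so that $x_1(u)>0=x_1(w)$ and $x_2(w)>0=x_2(u)$. Let $w'$ be the first point after $u$ where $x_1=1$, and $u'$ the last point before $w$ where $x_2=1$. Then $u'<u<w<w'$ in $\widehat J$, and Lemma~\ref{lem:ptolemy}(1) gives
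\[
\lambda_U(u,w)\le\lambda_U(u',w)\lambda_U(u,w')\le R^2 .
\]

Now take a compact subset of $P_{U,R}(J)$. The supports of its points lie in a finite set $E$. We build a path $x'_t$ in $P_{U,R_1}(\widehat J)$, starting at the vertex $\{p,q\}$. Whenever a block contains a point of $E$ in its interior, subdivide that block by Lemma~\ref{lem:split}, raising the values at the new points from $0$ to $1$.

This process stops. Indeed, let $[u,w]\subset\widehat J$ be $U$-short with $z\in E$ in its interior. If $u\ne p$, then $\lambda_U(p,u)$ and $\lambda_U(u,z)$ are at most $R_0\lambda_U(p,z)$ by Lemma~\ref{lem:ptolemy}(1). By Lemma~\ref{lem:ptolemy}(2) there are finitely many possible $u$, and similarly finitely many possible $w$.

The path therefore ends at a vertex $x'_1$ that equals $1$ on $E$. The homotopy $(x,t)\mapsto\max(x,x'_t|_J)$ begins at the inclusion and ends at the constant map with value $x'_1|_J$.
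\end{proof}

\section{The complex $X_R$}\label{sec:complex}

Fix an interval $I$. A \emph{chart} is an admissible homeomorphism $\phi$ from an arc $J$ onto a subinterval of $I$, called its \emph{support}. The group $\Gamma$ acts freely on charts by $\phi\mapsto\phi\gamma^{-1}$, and $F(I)$ acts by postcomposition.

\begin{definition}
An \emph{$R$-atom} is a $\Gamma$-orbit $[\phi,\sigma]$ of pairs, where $\phi$ is a chart on an arc $J$ and $\sigma\subset J$ is an $R$-small set containing the endpoints of $J$. The images under $\phi$ of the other points of $\sigma$ are its \emph{marks}. An atom without marks is a \emph{tile}.

The complex $X_R$ has a cube for each finite set of $R$-atoms whose supports subdivide $I$, with one coordinate for each mark. Setting a coordinate to $0$ deletes that mark. Setting it to $1$ cuts the atom in two at that mark, by restricting $\phi$ and $\sigma$.
\end{definition}

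The group $F(I)$ acts on $X_R$. It preserves the order on $I$, so the stabilizer of a cube fixes that cube pointwise.

We compare $X_R$ with a free contractible complex. Let $\mathcal E$ be the set of finite collections $s=\{[\phi_i,U_i]\}$ of $\Gamma$-orbits of pairs, where the $\phi_i$ are charts whose supports subdivide $I$, and $U_i\in\mathcal U$. Write $s\le s'$ if every member of $s'$ has the form $[\phi_i|_{J'},U']$ for some $i$, some subarc $J'$ and some $U'\supseteq U_i$. This is a partial order.

\begin{lemma}\label{lem:E}
The order complex $|\mathcal E|$ is contractible, and $F(I)$ acts freely on it.
\end{lemma}

\begin{proof}
Given finitely many elements of $\mathcal E$, subdivide $I$ into arcs $J_1,\dots,J_m$ so finely that each $J_j$ lies in one support of each element, and the inverse of the corresponding chart is given there by a single element of $\Gamma$. Restricting charts to these arcs defines an order-preserving map $s\mapsto\bar s\ge s$. It lands in the subposet of elements $\{[\mathrm{id}_{J_j},U_j]\}$, which is isomorphic to the contractible poset $\mathcal U^m$. So every finite subcomplex is nullhomotopic in $|\mathcal E|$.

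An element fixing $s$ fixes each $[\phi_i,U_i]$. On the support of $\phi_i$ it therefore equals $\phi_i\gamma\phi_i^{-1}$, where $\gamma\in\Gamma$ preserves both the arc and $U_i$. By Lemma~\ref{lem:cocompact}, $\gamma=1$.
\end{proof}

\begin{proposition}\label{prop:map}
For each $n$ and all sufficiently large $R$, there is an $F(I)$-equivariant map $|\mathcal E|^{(n)}\to X_R$.
\end{proposition}

\begin{proof}
Let $s=\{[\phi_i,U_i]\}$, with $\phi_i$ defined on $J_i$. The charts embed $\prod_iP_{U_i,R}(J_i)$ as a subcomplex $\Phi_R(s)\subset X_R$: cut each $J_i$ where the function equals $1$, and mark the rest of its support. This is equivariant in $s$, and $s\le s'$ implies $\Phi_R(s')\subseteq\Phi_R(s)$. By Proposition~\ref{prop:paths}, for $R\ge R_1$ every sphere in $\Phi_R(s)$ bounds a disk in $\Phi_{R^2}(s)$.

Put $R(k)=R_1^{2^k}$. We define the map by induction on skeleta, so that a $k$-simplex $s_0<\dots<s_k$ goes into $\Phi_{R(k)}(s_0)$. For $k=0$ this is possible since path complexes are non-empty. For $k>0$ the boundary of the simplex already goes into $\Phi_{R(k-1)}(s_0)$, so it can be filled in $\Phi_{R(k)}(s_0)$. As the action is free, we may choose a filling for one simplex in each orbit and extend equivariantly.
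\end{proof}

\section{BNSR-invariants and Morse theory}\label{sec:tools}

In this section $G$ is an arbitrary group. After a barycentric subdivision if necessary, cell stabilizers fix cells pointwise.

\subsection{BNSR-invariants}

Brown's criterion \cite{Bro} says that $G$ is of type $\F_n$ if it acts on an $(n-1)$-connected complex with finitely many orbits of cells in the $n$-skeleton and with stabilizers of type $\F_\infty$.

Let $G$ be of type $\F_\infty$. The set $\Sigma^0(G)$ consists of all classes $[\chi]$ of non-zero characters $\chi\colon G\to\R$ modulo positive scaling. Suppose $G$ acts cocompactly on a contractible complex $X$, with stabilizers of type $\F_\infty$ contained in $\ker\chi$. Let $\eta\colon X\to\R$ be continuous with $\eta(gx)=\chi(g)+\eta(x)$, and let $X_{\ge t}$ be the largest subcomplex on which $\eta\ge t$. Then $[\chi]\in\Sigma^n(G)$ if and only if the filtration $(X_{\ge t})$ is \emph{essentially $(n-1)$-connected}: for each $t$ there is $s\le t$ such that $X_{\ge t}\to X_{\ge s}$ is trivial on $\pi_k$ for $k<n$. See \cite[Section~8]{Bux} and \cite[Theorem~12.1]{BG03}. Put $\Sigma^\infty(G)=\bigcap_n\Sigma^n(G)$.

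\begin{theorem}\label{thm:tools}
Let $G$ be of type $\F_\infty$ and $\chi$ a non-zero character.
\begin{enumerate}
\item {\rm(\cite{BR}, \cite[Theorem~1.1]{BGK})} A subgroup $M\ge[G,G]$ is of type $\F_n$ if and only if every non-zero character vanishing on $M$ has its class in $\Sigma^n(G)$.
\item {\rm(\cite[Theorem~3.2]{MMV})} Suppose $G$ acts on a contractible complex with finitely many orbits of cells in each dimension. If every cell stabilizer $G_e$ is of type $\F_\infty$, with $\chi|_{G_e}\neq0$ and $[\chi|_{G_e}]\in\Sigma^n(G_e)$, then $[\chi]\in\Sigma^n(G)$.
\item {\rm(Meinert's inequality, \cite[Theorem~1.2]{BG10})} If $G=G_1\times G_2$, and $\chi$ has non-zero restrictions with classes in $\Sigma^p(G_1)$ and $\Sigma^q(G_2)$, then $[\chi]\in\Sigma^{p+q+1}(G)$.
\end{enumerate}
\end{theorem}

Membership in $\Sigma^n$ is also unchanged by restriction to a finite index subgroup. The extra $1$ in part (3) makes the following induction possible.

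\begin{lemma}\label{lem:boot}
Let $\mathcal F$ be a class of pairs $(G,\chi)$, with $G$ of type $\F_\infty$ and $\chi\ne0$. Suppose that for each pair, $G$ acts on a contractible complex with finitely many orbits of cells in each dimension, and each cell stabilizer is a product $G_1\times\dots\times G_k$ with $k\ge2$ and all $(G_i,\chi|_{G_i})\in\mathcal F$. Then $[\chi]\in\Sigma^\infty(G)$ for every pair in $\mathcal F$.
\end{lemma}

\begin{proof}
Suppose $[\chi]\in\Sigma^n(G)$ for all pairs, as holds for $n=0$. By Theorem~\ref{thm:tools}(3), the restrictions to the cell stabilizers lie in $\Sigma^{n+1}$. By Theorem~\ref{thm:tools}(2), $[\chi]\in\Sigma^{n+1}(G)$ for all pairs.
\end{proof}

We also need a variant of Brown's criterion in which connectivity is replaced by the existence of a map. It is a form of the usual finite domination argument.

\begin{lemma}\label{lem:dom}
Let $E$ be a free contractible $G$-complex, and let $W$ be a cocompact $G$-complex with stabilizers of type $\F_\infty$. If there is an equivariant map $E^{(n)}\to W$, then $G$ is of type $\F_n$.
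\end{lemma}

\begin{proof}
The hypothesis does not depend on the choice of $E$. By induction on $n$ we may assume that $E^{(n-1)}$ is cocompact. The Borel construction $E\times W$ is $G$-homotopy equivalent to a free $G$-complex $W'$ with cocompact skeleta \cite[Sections~6.1 and~7.3]{Geo}. So there are cellular equivariant maps $E^{(n)}\to W'\to E$, and their composite $f$ has cocompact image.

The restriction of $f$ to $E^{(n-1)}$ is equivariantly homotopic to the inclusion. Choose a cocompact subcomplex $Q\subset E$ containing the image of $f$ and the image of this homotopy. A sphere of dimension less than $n$ in $Q$ can be homotoped into $E^{(n-1)}$, and then to its image under $f$. It bounds a disk in $E^{(n)}$, so that image bounds a disk in $Q$. Thus $Q$ is free, cocompact and $(n-1)$-connected.
\end{proof}

\subsection{Morse theory}

Consider a complex built from cubes, with a height function that is affine on cubes and changes by at least a fixed $\varepsilon>0$ along every edge. Write $X^{\le t}$ for the union of the cubes of height at most $t$. The \emph{descending link} of a vertex is its link in the union of the cubes of which it is the top vertex. The Morse lemma of Bestvina and Brady \cite{BB} says that, up to homotopy, $X^{\le t'}$ arises from $X^{\le t}$ by successively coning off the descending links of the vertices with height in $(t,t']$. In particular, if these links are $(n-1)$-connected, then the pair is $n$-connected. There is a symmetric statement for ascending links.

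The next lemma adapts the ``ground'' criterion of Belk and Forrest \cite{BF} to complexes that need not be flag.

\begin{lemma}\label{lem:ground}
Let $L$ be a simplicial complex with a simplex $\tau$ having more than $2n$ vertices. Suppose each vertex of $L$ \emph{blocks} at most two vertices of $\tau$, and each simplex $\sigma$ spans a simplex together with the set $\tau_\sigma$ of vertices of $\tau$ blocked by no vertex of $\sigma$. Then $L$ is $(n-1)$-connected.
\end{lemma}

\begin{proof}
Consider the poset of pairs $(\sigma,\alpha)$, where $\sigma$ is a simplex of $L^{(n-1)}$ and $\emptyset\ne\alpha\subseteq\tau_\sigma$. The subposet of pairs with $\sigma\supseteq\sigma_0$ retracts, by $(\sigma,\alpha)\ge(\sigma_0,\alpha)$, onto the face poset of the non-empty simplex $\tau_{\sigma_0}$. By Quillen's fiber lemma, the projection to $L^{(n-1)}$ is a homotopy equivalence. The inclusions $\sigma\subseteq\sigma\cup\alpha\supseteq\alpha\subseteq\tau$ show that this projection is nullhomotopic in $L$. Hence so is the inclusion $L^{(n-1)}\to L$.
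\end{proof}

\section{The BNSR-invariants of the arithmetic Lodha--Moore groups}\label{sec:main}

\subsection{Type $\F_\infty$}

\begin{proposition}\label{prop:Finfty}
For every interval $I$, the group $F(I)$ is of type $\F_\infty$.
\end{proposition}

\begin{proof}
Fix $n$. Choose $R$ large enough for Proposition~\ref{prop:map}, and large enough that each of the finitely many types is represented by an arc with $R$-small endpoints. Then every subinterval of $I$ supports a tile.

Admissible homeomorphisms between subintervals of $I$ act on atoms by postcomposition. By Lemma~\ref{lem:cocompact} there are finitely many equivalence classes of atoms. Concatenating homeomorphisms, we see that there are also finitely many classes of pairs $(\alpha,\alpha')$ of adjacent tiles. For each class choose a representative pair, and a tile $\omega$ supported on the union of the two supports. A \emph{bridge} is an image of one of these triples $(\alpha,\alpha',\omega)$ under an admissible homeomorphism. Regard each bridge as a new atom with one coordinate, whose $0$-face is $\omega$ and whose $1$-face is $\{\alpha,\alpha'\}$. Let $W\supset X_R$ be the complex defined like $X_R$, but allowing bridges as atoms.

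Take the number of tiles of a vertex as its height, and extend affinely. Two cubes whose atoms form the same sequence of classes lie in the same $F(I)$-orbit. Hence each $W^{\le h}$ is cocompact. The stabilizer of a vertex is a product of stabilizers of arcs in $\Gamma$. So all cell stabilizers are finitely generated abelian groups.

Let $v$ be a vertex of height $m$. A cube with top vertex $v$ is determined by its edges at $v$, because M\"obius transformations that agree on an arc are equal. So the descending link of $v$ is a simplicial complex, each of whose vertices merges two adjacent tiles. Choose bridges on $\lfloor m/2\rfloor$ disjoint pairs of adjacent tiles of $v$. They span a simplex $\tau$. Say that a vertex of the link blocks one of these bridges if the two involve a common tile. Lemma~\ref{lem:ground} shows that the link is $(n-1)$-connected when $m\ge4n+2$.

The pair $(W,W^{\le4n+1})$ is therefore $n$-connected. Since $|\mathcal E|$ is a free complex, the map $|\mathcal E|^{(n)}\to X_R\subset W$ can be homotoped equivariantly into $W^{\le4n+1}$. Lemmas~\ref{lem:E} and~\ref{lem:dom} show that $F(I)$ is of type $\F_n$.
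\end{proof}

Now let $H$ be an arithmetic Lodha--Moore group. For a subinterval $J$ of $[-\infty,\infty]$, let $H_J$ be the subgroup of elements supported in $J$.

\begin{lemma}\label{lem:HJ}
Every $H_J$, and in particular $H$, is of type $\F_\infty$.
\end{lemma}

\begin{proof}
If no endpoint of $J$ is a cyclic end, then $H_J=F(J)$. Suppose $J=[a,+\infty]$ and $+\infty$ is cyclic. Choose $b\in K$ with $b>a$. By Lemma~\ref{lem:types} there is $\tau\in H_J$ that is trivial near $a$ and equals $t\mapsto t+\ell_+$ on $[b,\infty)$. Then $\tau^{-1}H_{[a,b]}\tau\le H_{[a,b]}$, and $\bigcup_k\tau^kH_{[a,b]}\tau^{-k}$ is the kernel of the germ map at $+\infty$. So $H_J$ is an ascending HNN extension of $H_{[a,b]}$. The other end is symmetric, and such extensions preserve type $\F_\infty$.
\end{proof}

\subsection{Characters that do not factor through the germs}

\begin{proposition}\label{prop:interior}
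Let $Q$ be one of the groups $F(J)$ or $H_J$, and let $\chi$ be a character of $Q$ that is non-zero on $F_c(J)$. Then $[\chi]\in\Sigma^\infty(Q)$.
\end{proposition}

\begin{proof}
Let $Q$ act on the full simplex whose vertices are the interior points of $J$ in $\widetilde Z$. By Corollary~\ref{cor:types}(2) there are finitely many orbits in each dimension. A $k$-simplex cuts $J$ into $k+2$ subintervals $J_i$, and its stabilizer is the product of the corresponding groups $F(J_i)$ or $H_{J_i}$. Again by Corollary~\ref{cor:types}(2), $\chi$ is non-zero on each $F_c(J_i)$. So Lemma~\ref{lem:boot} applies to the class of all such pairs $(Q,\chi)$.
\end{proof}

\subsection{A product of trees}

To each end character $\chi_i$ we attach an $H$-tree $\mathcal T_i$ with a height function $\eta_i$ satisfying $\eta_i(hx)=\chi_i(h)+\eta_i(x)$. Every vertex will have exactly one lower neighbor and at least two higher ones, with heights differing from its own by $1$.

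For a full end and $\p\in S$, take the tree of balls $x+\p^k\OO_\p$ in $K_\p$, with height $k$. The group $H$ acts through its germs at that end.

For a cyclic end $+\infty$, take the Bass--Serre tree of the HNN decomposition of $H$ in Lemma~\ref{lem:HJ}. A vertex is a coset $hH_{[-\infty,b]}$, or equivalently a restriction $h|_{[b,\infty)}$. Its height is $\chi_i(h)$, and we call $h[b,\infty)$ its \emph{ray}. Its lower neighbor is represented by $h\tau$ and has a smaller ray. Along a descending path the rays shrink to $+\infty$. The higher neighbors have larger rays, and by Corollary~\ref{cor:types}(2) infinitely many of them are larger by less than any given amount. A cyclic end $-\infty$ is treated symmetrically.

Let $X=\prod_i\mathcal T_i$, unless both ends are cyclic. In that case let $X$ be the full subcomplex of this product on the vertices whose two rays are disjoint. The \emph{$i$th flow} moves the $i$th coordinate downward at unit speed. It preserves $X$. When both ends are cyclic, either flow eventually pushes any compact subset of the product into $X$. So $X$ is contractible in all cases.

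\begin{lemma}\label{lem:trees}
The action of $H$ on $X$ is cocompact. Let $H_e$ be a cell stabilizer. Its germs are trivial at each cyclic end, and its slopes at each full end form a finite index subgroup of $\OO_K^\times$. Both $H_e$ and its subgroup $H_e^0$ of elements with slope $1$ at the ends are of type $\F_\infty$.
\end{lemma}

\begin{proof}
A cube is determined by its top vertex and a set of factors, so it suffices to consider vertices. At a full end, $\Gamma_\infty$ has finitely many orbits on the vertices of the product of the trees of balls. This is because $A$ is dense in $\prod_{\p\in S}K_\p$ and the valuations of units have finite index in $\Z^S$. This product is locally finite, so the vertex stabilizers in $\Gamma_\infty$ are commensurable with $\OO_K\rtimes\OO_K^\times$.

At a cyclic end $H$ is transitive on vertices, and a vertex stabilizer has all the allowed germs at the other end. This proves cocompactness unless both ends are cyclic. In that case two vertices of $X$ lie in the same orbit whenever the gaps between their rays have the same type, and there are finitely many types.

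Let $J$ be the closure of the complement of the rays, if any, of a vertex $e$. Then $H_e$ consists of the elements of $H_J$ whose germ at each full end lies in the relevant vertex stabilizer in $\Gamma_\infty$. This gives the claims about germs. Choose a non-trivial translation in each of these stabilizers. Restricting the germs to the cyclic groups they generate gives a normal subgroup of $H_e^0$ with finitely generated abelian quotient. This subgroup is of type $\F_\infty$ by Lemma~\ref{lem:HJ}, applied to a group with cyclic ends. So $H_e^0$ is of type $\F_\infty$, and hence so is $H_e$.
\end{proof}

\begin{theorem}\label{thm:main}
Every arithmetic Lodha--Moore group $H$ is of type $\F_\infty$. For $n\ge 1$, a non-zero character $\chi$ of $H$ satisfies $[\chi]\notin\Sigma^n(H)$ if and only if it is a linear combination, with positive coefficients, of at most $n$ end characters.
\end{theorem}

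\begin{proof}
The first claim is Lemma~\ref{lem:HJ}. If $\chi$ is non-zero on $\ker\rho=F_c([-\infty,\infty])$, then $[\chi]\in\Sigma^\infty(H)$ by Proposition~\ref{prop:interior}. So assume that $\chi$ factors through $D_-\times D_+$.

The commutator subgroup of $\Gamma_\infty$ has finite index in its translation subgroup, since multiplication by $\mu-1$ has finite index image for any slope $\mu\ne1$. Hence at a full end $\chi$ depends only on the slope, and $\chi$ vanishes on every $H_e^0$. Suppose $\chi$ is non-zero on the slopes in $\OO_K^\times$ at some full end. Then it is non-zero on every $H_e$. Since $H_e^0\ge[H_e,H_e]$ is of type $\F_\infty$, Theorem~\ref{thm:tools}(1) gives $[\chi|_{H_e}]\in\Sigma^\infty(H_e)$. Theorem~\ref{thm:tools}(2) then gives $[\chi]\in\Sigma^\infty(H)$.

The remaining characters are exactly those of the form $\chi=\sum c_i\chi_i$. They vanish on all $H_e$, so we may use the filtration of $X$ by $\eta=\sum c_i\eta_i$.

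\emph{Case 1: some $c_i<0$.} The $i$th flow preserves $X_{\ge t}$ and eventually pushes every compact subset of $X$ into it. So every $X_{\ge t}$ is contractible, and $[\chi]\in\Sigma^\infty(H)$.

\emph{Case 2: all $c_i\ge0$, and exactly $m$ are positive.} We must show that $[\chi]\in\Sigma^{m-1}(H)\setminus\Sigma^m(H)$. If both ends are cyclic and one coefficient is zero, the flow in that factor preserves $\eta$. It shows that the filtration of $X$ is homotopy equivalent to that of the whole product. In a whole product, the factors with $c_i=0$ can be discarded. So we may replace $X$ by the product of the $m$ trees with $c_i>0$, except when both ends are cyclic and $m=2$, in which case we keep $X$.

Now $X$ is contractible and $m$-dimensional, and the Morse lemma applies to $\eta$. We claim that each ascending link is homotopy equivalent to a non-empty wedge of $(m-1)$-spheres. In a product of trees, the link is a join of $m$ discrete sets with at least two points each. In the exceptional case it is a bipartite graph. Its vertices are the one-step enlargements of the left or of the right ray that keep the rays disjoint, and two are adjacent if the two enlarged rays are disjoint. Any finite set of vertices on one side has infinitely many common neighbors on the other. So this graph is connected and contains a cycle, which proves the claim.

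Thus, up to homotopy, lowering $t$ attaches only $m$-cells to $X_{\ge t}$, and it does so at arbitrarily low levels. Every $X_{\ge t}$ is therefore $(m-2)$-connected, and $[\chi]\in\Sigma^{m-1}(H)$. For $s\le t$, the map $H_m(X,X_{\ge t})\to H_m(X,X_{\ge s})$ is onto, and its target is non-zero. As $X$ is contractible, $\widetilde H_{m-1}(X_{\ge t})\to\widetilde H_{m-1}(X_{\ge s})$ is non-zero. By the Hurewicz theorem the filtration is not essentially $(m-1)$-connected, so $[\chi]\notin\Sigma^m(H)$.
\end{proof}

\subsection{Normal subgroups and other rings}

Theorems~\ref{thm:main} and~\ref{thm:tools}(1) give the following at once.

\begin{corollary}
A subgroup $M$ of $H$ containing $[H,H]$ is of type $\F_n$ if and only if no positive combination of at most $n$ end characters vanishes on $M$. In particular, if $M$ is of type $\F_r$ then it is of type $\F_\infty$. For $1\le n\le r$, the kernel of $\chi_1+\dots+\chi_n$ is of type $\F_{n-1}$ but not $\F_n$.
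\end{corollary}

\begin{corollary}\label{cor:rings}
Let $B$ be any subring of $\R$. The group of piecewise $\PSL_2(B)$ homeomorphisms of $\R$ with breakpoints in the fraction field of $B$ is of type $\F_\infty$ if and only if $B$ is a finitely generated ring of algebraic numbers.
\end{corollary}

\begin{proof}
For $B=\Z$ the group is $F$, which is of type $\F_\infty$ \cite{BrG}. Any other finitely generated ring of real algebraic numbers has integral closure $A=\OO_{K,S}\ne\Z$, and contains a non-zero ideal of $A$. So $\PSL_2(B)$ has finite index in $\PGL_2^+(A)$, and Theorem~\ref{thm:main} applies.

Conversely, suppose the group is of type $\F_\infty$. Taking germs at $+\infty$ retracts it onto the torsion-free metabelian group $B\rtimes(B^\times)^2$, which is then also of type $\F_\infty$. Since the latter is finitely generated, so is $(B^\times)^2$, and $B$ is a finitely generated module over it. Hence $B$ is a finitely generated ring. Metabelian groups of type $\mathrm{FP}_\infty$ are virtually of type $\mathrm{FP}$ \cite{BGr}, so their abelian subgroups have finite rank. Thus $B\otimes\Q$ is finite dimensional, and $B$ consists of algebraic numbers.
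\end{proof}

\section{Application: The circle and Cantor set groups}\label{sec:TV}

\begin{theorem}\label{thm:TV}
The groups $T(\Gamma)$ and $V(\Gamma)$ are of type $\F_\infty$, and so is every subgroup of either one that contains its commutator subgroup.
\end{theorem}

By Theorem~\ref{thm:tools}(1), it suffices to show that each group is of type $\F_\infty$ and that all its character classes lie in $\Sigma^\infty$.

\subsection{The group $T(\Gamma)$}

\begin{proof}[Proof of Theorem~\ref{thm:TV} for $T(\Gamma)$]
Following \cite{LZ}, consider the action on the full simplex with vertex set $Z$. A simplex cuts the circle into intervals $I_0,\dots,I_k$. Its orbit is determined by their types, and its stabilizer contains $\prod_jF(I_j)$ with finite index. So $T(\Gamma)$ is of type $\F_\infty$.

Let $T^\circ$ be the normal subgroup generated by the elements supported in arcs. It contains the stabilizer of each $z\in Z$ by Corollary~\ref{cor:types}(3), and it has finitely many orbits on $Z$ by Corollary~\ref{cor:types}(2). Hence it has finite index. A non-zero character $\chi$ is therefore non-zero on some element supported in an arc. By Corollary~\ref{cor:types}(2), this element has a conjugate in each $F_c(I_j)$. Proposition~\ref{prop:interior} and Theorem~\ref{thm:tools}(3) show that $\chi$ restricts to a class in $\Sigma^\infty$ on every stabilizer. Now apply Theorem~\ref{thm:tools}(2).
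\end{proof}

\subsection{The group $V(\Gamma)$}

A \emph{region} is a non-empty finite union $\Omega$ of disjoint half-open arcs $[u_j,w_j)$. Let $V_\Omega\le V(\Gamma)$ be the subgroup supported in $\Omega$. Put $\mathcal C=\Gamma\backslash Z$, and call $\Omega$ \emph{balanced} if $\sum_j([w_j]-[u_j])=0$ in $\Z[\mathcal C]$. This sum is additive and does not depend on the decomposition. The whole circle is balanced.

\begin{proposition}\label{prop:V}
If $\Omega$ is balanced, then $V_\Omega$ is of type $\F_\infty$. Up to piecewise $\Gamma$ bijections, there are only finitely many balanced regions.
\end{proposition}

\begin{proof}
A \emph{strip} is a piecewise $\Gamma$ injection from a half-open interval $[a,b)$ into $\Omega$, up to precomposition with admissible homeomorphisms. It has a type, and a left and a right class in $\mathcal C$. Let $X_\Omega$ have a cube for each partition of $\Omega$ into finitely many strips, together with finitely many marked interior points of these strips in $\widetilde Z$. As before, the faces delete a mark or cut at it.

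This complex is triangulated by the order complex of the poset of partitions into strips, ordered by cutting. Any two partitions can be cut to a common partition into arcs. So the poset is directed, and $X_\Omega$ is contractible. Take the number of strips as height. There are finitely many types, so each $X_\Omega^{\le h}$ is cocompact. The stabilizer of a cube contains, with finite index, the product of the groups $F(I)$ over the strips of its top vertex. So it is of type $\F_\infty$.

Two distinct strips can be concatenated, in a unique way, exactly when the right class of the first equals the left class of the second. The descending link of a vertex is the simplicial complex whose vertices are these ordered pairs, and whose simplices are the sets of pairs forming disjoint directed paths.

Suppose the vertex has $m$ strips, and choose a maximal family of $k$ disjoint such pairs. Let $e_c^-$ and $e_c^+$ be the numbers of remaining strips with left and right class $c$, respectively. Over all $m$ strips, each class occurs equally often on the left and on the right, because $\Omega$ is balanced and this property is unaffected by cutting. Hence $\sum_c|e_c^+-e_c^-|\le2k$. By maximality, $\min(e_c^+,e_c^-)\le1$ for every $c$. Therefore
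\[
2(m-2k)=\sum_c(e_c^++e_c^-)\le2k+2|\mathcal C|,\qquad\text{so}\qquad k\ge(m-|\mathcal C|)/3 .
\]
Apply Lemma~\ref{lem:ground} to the simplex formed by these $k$ pairs, where blocking means sharing a strip. It shows that the connectivity of the descending links tends to infinity with $m$. By the Morse lemma and Brown's criterion, $V_\Omega$ is of type $\F_\infty$.

The same inequality shows that a concatenation is possible whenever $m>|\mathcal C|$. So every balanced region is a union of at most $|\mathcal C|$ strips, which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:Vchar}
A non-zero character $\chi$ of $V_\Omega$ is non-zero on $V_{\Omega'}$ for every region $\Omega'\subseteq\Omega$.
\end{lemma}

\begin{proof}
Choose $g$ with $\chi(g)\ne0$, and a short half-open arc $O\subset\Omega$ that is disjoint from $gO$ and does not contain $\Omega'$. Let $\iota$ be the involution given by $g$ on $O$ and $g^{-1}$ on $gO$. Then $\iota g$ is supported in $\Omega\setminus O$, and $\chi(\iota g)=\chi(g)$. By Corollary~\ref{cor:types}(1), any region admits a piecewise $\Gamma$ injection into any other. Injections $\Omega\setminus O\to O$ and $O\to\Omega'\setminus O$ define involutions in $V_\Omega$, since each has disjoint domain and range. Conjugating $\iota g$ by these in turn moves its support into $\Omega'$.
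\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TV} for $V(\Gamma)$]
We apply Lemma~\ref{lem:boot} to all pairs $(V_\Omega,\chi)$ with $\Omega$ balanced and $\chi\ne0$. Let $V_\Omega$ act on the order complex of the poset of balanced regions properly contained in $\Omega$.

This complex is contractible. Given finitely many regions $\Omega_j$ in the poset, choose in each a short arc whose endpoints lie in the same $\Gamma$-orbit. We can arrange that these arcs are disjoint, that each is contained in or disjoint from every $\Omega_j$, and that their union $O$ is not all of $\Omega$. Then $\Omega_j\supseteq\Omega_j\cap O\subseteq O$ contracts the given finite subposet within the poset.

A chain $\Omega_0\subsetneq\dots\subsetneq\Omega_k$ cuts $\Omega$ into $k+2$ balanced regions. By Proposition~\ref{prop:V} there are finitely many orbits of chains of each length. The stabilizer of the chain is
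\[
V_{\Omega_0}\times V_{\Omega_1\setminus\Omega_0}\times\dots\times V_{\Omega\setminus\Omega_k},
\]
and $\chi$ is non-zero on every factor by Lemma~\ref{lem:Vchar}. So $[\chi]\in\Sigma^\infty(V_\Omega)$. Taking $\Omega=\PP$ finishes the proof.
\end{proof}

With Lemma~\ref{lem:LM}, this settles the conjecture from \cite{LZ}.

\begin{corollary}
For the Lodha--Moore group $G$, both $\langle V,G\rangle$ and its commutator subgroup are of type $\F_\infty$.
\end{corollary}

\end{document}
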